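# Closing the window on critical Higgs inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masina showed that the inflection point of the Standard Model (SM) Higgs potential is too high for critical Higgs inflation, unless the strong coupling lies 3–4σ above its measured value. That argument uses the tensor-to-scalar ratio $r$ to bound the height of the inflection point, $V_i\le\frac{3\pi^2}{2}A_s r$. We prove a stronger bound by requiring that the inflaton get past the inflection point. In metric gravity with Einstein-frame renormalization, $V_i\le\frac{3\pi^2}{2}A_s(1-n_s)^2$ for every positive non-minimal coupling. This is 23 times below the best current tensor bound, and it is optimal within a factor 1.5 in $V_i^{1/4}$. With an extra factor $3/2$ it also covers local minima and ultra-slow-roll phases. A comparable bound holds for stationary points in Palatini gravity. Jordan-frame renormalization admits inflection points that evade the tensor bound, and we exclude these too. For an inflection point or a local minimum, the nominal tension with the NNLO value of $V_i$ rises above 8σ.

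## 1 Introduction

In Higgs inflation [1] a non-minimal coupling $\xi$ flattens the potential at large field values. In the critical version [2,3], the running of the quartic coupling adds a second flat region below this plateau. The feature changes the CMB predictions and has been proposed as a source of primordial black holes [4].

Masina [5] confronted the scenario with the NNLO value of the potential at the inflection point [6]. Since the plateau lies higher still, one needs $V_i\le\frac{3\pi^2}{2}A_s r$ in reduced Planck units. With $r<0.12$, this left a window at $\alpha_s\simeq0.122$–$0.123$. The analysis is in metric gravity and assumes that the conformal factor is close to one at the inflection point.

Most related studies are numerical:

- Hamada et al. [3] treated both renormalization prescriptions and noted a tension with the one-loop SM potential.
- Räsänen and Tomberg [7] scanned near-critical potentials beyond slow roll (see also [8]). Their viable black hole solutions have tree-level CMB predictions and require threshold corrections.
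- Refs. [9,10] studied Palatini gravity. For monotonic potentials with a feature on the plateau, ref. [9] found $r<2\times10^{-5}$.
- Geller et al. [11] recently fitted the CMB with slightly detuned, monotonic potentials and examined perturbative unitarity.

Here we derive analytic bounds valid for every $\xi>0$. The main observation is that Hubble friction traps the inflaton at the inflection point unless the plateau is more than three times higher. The CMB scales must then leave the horizon far out on the plateau, where the tilt limits $r$. Trapping thresholds are known for other inflection point potentials [12]. Our tool is the Hamilton–Jacobi equation [13], combined with a superpotential inequality of the kind used in positive energy theorems [14].

Section 2 recalls the SM input, and section 3 defines the model and states the results. Sections 4 and 5 derive them in the two prescriptions. Section 6 compares them with the data.

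## 2 The SM potential near its inflection point

We set $M_P=2.435\times10^{18}$ GeV to one. Near its minimum, the effective quartic coupling has the standard form [2,3,11]

$$V=\frac{\lambda}{4}\phi^4,\qquad \lambda=b\,q,\qquad q=a^2+s^2,\qquad s=\ln\frac{\mu}{\phi_0},\tag{1}$$

with $\mu=\phi$ in flat space. We take $a>0$ and $b\ge1.8\times10^{-5}$, the lower end of the 3σ range of [11]. Subscripts $s$ and $Y$ will denote derivatives. The function $\ell=q_s/q=2s/q$ obeys

$$\ell_s=\frac2q-\ell^2=\frac{2(a^2-s^2)}{q^2},\qquad \ell_{ss}=-3\ell\ell_s-\ell^3 .\tag{2}$$

For $a=1/4$ there is a stationary inflection point at $s=-1/4$, of height

$$V_i=\frac{b\,\phi_0^4}{32e}.\tag{3}$$

We use (3) as the definition of $V_i$ for all $a$. Values of $a$ of order one correspond to top masses within a few MeV of the critical one, and over this range $b$ and $\phi_0$ are effectively constant.

The NNLO result [5,6] is

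$$\log_{10}(V_i^{1/4}/{\rm GeV})=16.77\pm0.11_{\alpha_s}\pm0.05_{m_H}\pm0.08_{\rm th}$$

for $\alpha_s=0.1181\pm0.0013$ and $m_H=125.09\pm0.24$ GeV. It decreases with $\alpha_s$ and increases with $m_H$. Rescaling linearly to $\alpha_s=0.1180\pm0.0009$ and $m_H=125.20\pm0.11$ GeV [15], and adding the errors in quadrature, gives

$$\log_{10}(V_i^{1/4}/{\rm GeV})=16.80\pm0.113 .\tag{4}$$

This corresponds to $\phi_0\simeq1.1$.

## 3 The model with non-minimal coupling

We take $\xi>0$ constant, since its running is negligible [3,5,7]. Define

$$F^2=\frac{\phi^2}{1+\xi\phi^2},\qquad y=\xi F^2,\qquad z=1-y,\qquad j=\frac{6\sigma y^2}{F^2+6\sigma y^2},$$

where $\sigma=1$ in metric gravity and $\sigma=0$ in Palatini gravity. The Einstein-frame potential and the canonical field $\chi$ are given by

$$U=\frac{b}{4}\,qF^4,\qquad \frac{d\chi}{d\ln\phi}=\sqrt{F^2+6\sigma y^2}.$$

### 3.1 Radiative corrections

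Prescription I sets $\mu=F$ in (1), and prescription II sets $\mu=\phi$. Let

$$p=(\ln U)_s,\qquad G=(ds/d\chi)^2,\qquad \nu=-\tfrac12(\ln G)_s .$$

Using $d\ln F/d\ln\phi=z$, we find

$$\text{I:}\quad p=4+\ell,\qquad G=\frac{z^2}{F^2+6\sigma y^2},\qquad \nu=\frac{2y}{z}+1+j\le\frac2z,\tag{5}$$

$$\text{II:}\quad p=4z+\ell,\qquad G=\frac{1}{F^2+6\sigma y^2},\qquad \nu=z(1+j)\le2z .\tag{6}$$

Primes denote $d/d\chi$. The slope $w=U'/U$ satisfies

$$w=\sqrt G\,p,\qquad w'=G(p_s-\nu p).\tag{7}$$

### 3.2 CMB observables

As in [5], the pivot scale, marked by $*$, exits the horizon in slow roll, so that

$$U_*=12\pi^2A_sw^2,\qquad r=8w^2,\qquad \delta\equiv1-n_s=w^2-2w',\qquad n_{\rm run}=-2ww''+2w^2w'.$$

Let $v=-d\chi/dN$ be the speed per e-fold. The only further properties of slow roll that we use are $0<v<2w$ and $3H^2\le1.004\,U$ at the pivot. After the pivot we use the exact classical equations.

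We take $A_s=2.1\times10^{-9}$ and the generous window [16,17]

$$0.015\le\delta\le0.05,\qquad r\le0.04,\qquad n_{\rm run}\le0.03 .\tag{8}$$

At the pivot this implies

$$w^2\le0.005,\qquad w'<0,\qquad F^2=2\sqrt{U/(bq)}\le0.017/\sqrt q .\tag{9}$$

### 3.3 Statement of the results

We say that the potential has a *second plateau* if $w\le w_*$ somewhere below the pivot. This includes inflection points, local minima and near-inflection points. If there is a stationary point below the pivot, we require the field to pass it, as it must in order to reach the electroweak vacuum.

Under these assumptions the following statements hold for every $\xi>0$.

**(A) Prescription I, metric.** Suppose that there is a stationary point below the pivot, or that $v>2w$ at some time between the pivot and the first end of inflation (ultra-slow roll). Then $r\le3.2\,(1-n_s)^2$ and

$$\boxed{V_i\le c\,\frac{3\pi^2}{2}A_s(1-n_s)^2}\tag{10}$$

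where $c=1$ for an exact inflection point and $c=3/2$ otherwise.

**(B) Prescription I, Palatini.** A stationary point below the pivot requires $V_i\le3.8\times10^{-11}$.

**(C) Prescription I, either formulation.** A second plateau with $a>1/4$ requires $V_i\le\frac{3\pi^2}{2}A_sr$.

**(D) Prescription II.** In Palatini gravity a second plateau is impossible unless $\lambda_*>10^3$. In metric gravity it requires $a<1.22$ and $\phi_0<1.3\times10^{-5}$.

## 4 The inflection point in prescription I

### 4.1 Shape of the potential

Set $u=s+\frac14$, $L=2u$, $Y=e^L$ and $m^2=\frac1{16}-a^2$. Note that $m^2$ is negative when $a>1/4$. As $\phi\to\infty$, the variable $Y$ tends to $Y_\infty=e^{1/2}/(\xi\phi_0^2)$, and $y=Y/Y_\infty$. The potential is $U=V_if$, with

$$f=8qY^2=Y^2(2L^2-2L+1-8m^2),$$

$$f_Y=4Y(L^2-4m^2),\qquad f_{YY}=4(L^2-4m^2)+8L,\qquad f_{YYY}=\frac{8(1+L)}{Y}\le8 .$$

Moreover,

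$$p=\frac{4(u^2-m^2)}{q},\qquad \frac{p_s}{p}=\frac{2u}{u^2-m^2}+4-p .\tag{11}$$

Writing $2q+s=(2q-4s^2)+(s+4s^2)$ and applying the arithmetic–geometric mean inequality gives

$$\frac{2p_s}{p^2}=\frac{q-2s^2}{(2q+s)^2}\le\frac{1}{8s(1+4s)}\qquad(s>0).\tag{12}$$

For $a\le1/4$ the stationary points are at $u=\pm m$, and a pivot above them has $u_*>m$. The field must pass $Y_c=e^{-2m}$, where

$$f_c=e^{-4m}(1+4m)\ge2/e .$$

Since $H$ cannot increase, this requires $f_*\ge0.73$.

For $a>1/4$ the potential is monotonic. A second plateau implies $w'\ge0$ at some $u_1<u_*$. There $p_s\ge\nu p\ge p$, which is equivalent to

$$h(q)\equiv2q^2+(s-1)q+2s^2\le0 .$$

If $u_1\ge0$, then $f(u_1)\ge1$ immediately. If $u_1<0$, the discriminant of $h$ must be non-negative, which gives

$$u_1\ge-1/12 .\tag{13}$$

On this range $e^{-4u}\le1-5u$. The function $h$ decreases up to $q=(1-5u)/8$, where it equals $(69u^2-13u)/32>0$. Hence $8q>e^{-4u}$, and again $f(u_1)\ge1$. In both cases $U_*\ge V_i$, which proves (C).

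### 4.2 Trapping at a stationary point

Sections 4.2–4.5 concern metric gravity.

**A barrier.** Let $x=\chi-\chi_c$ be the distance from a stationary point of height $U_c$. Suppose that

$$U\le U_c\left(1+\tfrac38x^2+\tfrac9{64}x^4\right)\qquad\text{for }x\ge0 .\tag{14}$$

The right-hand side equals $3W^2-2W'^2$, where $W=\sqrt{U_c/3}\,(1+\frac38x^2)$.

Whenever $H>W$, the Friedmann equation gives $\dot\chi^2=6H^2-2U>4W'^2$. Therefore

$$\frac{d}{dt}(H-W)=-\tfrac12\dot\chi^2-W'\dot\chi<0 .$$

So if $H\le W$ initially, this remains true. At $x=0$ it would force $\dot\chi=0$. That state is an equilibrium and cannot be reached in finite time, so the field is trapped.

We now show that, for $a\le1/4$, the field is trapped whenever

$$\Delta\equiv Y_\infty-Y_c\le\tfrac{11}{9}+3m .\tag{15}$$

**The potential lies below the barrier.** Write $Y-Y_c=\theta\Delta$ with $\theta=1-e^{-\tau}$. Since $d\chi/d\tau=\sqrt{3/(2j)}$, we have $x\ge\sqrt{3/2}\,\tau$. It therefore suffices to prove

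$$f/f_c-1\le B(\tau)\equiv\tfrac9{16}\tau^2+\tfrac{81}{256}\tau^4 .$$

At $Y_c$ we have $f_Y=0$ and $f_{YY}=-16m$. With $d=\theta\Delta$, Taylor's theorem gives

$$f-f_c\le\tfrac43d^2(d-6m).$$

There is nothing to prove if $d\le6m$. Otherwise $d^2(d-6m)\le(d-2m)^3$. Concavity of $f_c^{1/3}$ on $0\le m\le1/4$ gives $f_c^{1/3}\ge1-0.4m$. Thus

$$\frac f{f_c}-1\le\frac43\left[\frac{\theta(11/9+3m)-2m}{1-0.4m}\right]^3 .$$

The bracket is monotonic in $m$, so we need only check the endpoints.

- At $m=0$, use $\theta\le\tau/(1+\tau/2)$. It is then enough that $(1+\frac9{16}\tau^2)(1+\frac\tau2)^3\ge4.33\,\tau$. The left side is convex, and its tangent at $\tau=0.58$ lies above $4.369\,\tau+0.018$.
- At $m=1/4$, the bracket is at most $2.192\,\theta-0.555$. Also $B\ge\frac{27}{32}\tau^3$ by the mean inequality. It is then enough that $2.192(1-e^{-\tau})-0.555-0.858\,\tau\le0$. The maximum of this expression, at $\tau\simeq0.938$, is below $-0.02$.

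This establishes (14).

**The pivot lies inside the barrier.** Suppose that $\theta_*\le0.3$. Then $Y_*<e^{1/2}$, so $s_*<0$ and $p_*<4$. From (11), and because $Y_\infty/Y_c\le4.26$,

$$\frac{p_s}{p}>\frac{2}{u+m}\ge\frac{4Y_c}{\theta\Delta}>\frac{2Y_\infty}{(1-\theta)\Delta}=\frac2z\ge\nu .$$

This gives $w'>0$, contrary to (9). Hence $\theta_*>0.3$ and $\frac38x_*^2>0.07$.

The Taylor bound also gives $U_*<15U_c$. It follows that

$$3H_*^2\le U_*+0.06\,U_c\le3W^2,$$

so the field is trapped.

A viable model must therefore violate (15):

$$Y_\infty>\tfrac{11}9+3m+e^{-2m}\ge\tfrac{20}{9}.\tag{16}$$

For an exact inflection point, this says that the plateau is more than $3.3$ times higher than $V_i$.

Condition (16) also forces $s_*\ge0$. Otherwise we would have $y_*<0.742$, and (11) would give $p_s/p>2/u>8>2/z$, contradicting $w'<0$.

### 4.3 Ultra-slow roll without a stationary point

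Now let $a>1/4$. We show that $v>2w$ requires $Y_\infty\ge1.98$ and $s_*\ge0$.

The exact equation of motion is $dv/dN=-(3-v^2/2)(v-w)$. At $v=2w$ it gives

$$\frac{d}{dN}(v-2w)=4w\left(w'+\frac{w^2}{2}-\frac34\right).$$

During inflation $v^2<2$. At the first crossing $u_1<u_*$ we therefore have $w'\ge1/2$ and $U''/U=w'+w^2\ge3/4$. Inequality (13) applies to this point.

**The plateau is high.** Suppose that $Y_\infty<1.98$.

If $u_1<0$, then (13) gives $y\ge0.427$, so $\nu\ge2$ and $G\le0.31$. Maximizing over $q$ at fixed $s\le-1/4$ gives

$$p_s-2p=\frac{2-4s}{q}-\frac{4s^2}{q^2}-8\le\frac{(1-2s)^2}{4s^2}-8\le1 .$$

Then $w'\le0.31$, a contradiction.

If $u_1\ge0$, put $D=Y_\infty-Y$, so that $D<0.98<Y$. We have $Y'=\sqrt{2j/3}\,D$. Using $j_Y=j(1-j)/Y$ gives $Y''\le-jD/3$. Separating the terms proportional to $-m^2>0$ in numerator and denominator, and using $f|_{m=0}\ge1$,

$$\frac{U''}{U}\le\frac{2j}{3}\,\frac{D^2f_{YY}-Df_Y/2}{f}\le\frac23\max\left\{D^2(4L^2+8L),\ \frac{2D^2-DY}{Y^2}\right\}.$$

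The first entry is at most $8D^2(Y-1)\le\frac{32}{27}(0.98)^3<1.12$. The second is below one. Hence $U''/U<3/4$, again a contradiction.

**The pivot lies above the minimum of $\lambda$.** We now have $Y_\infty\ge1.98$. Suppose that $s_*<0$.

Since $q>1/16$, eq. (9) gives $F_*^2\le0.068$. Also $y_*\le0.833$, so

$$p_*=\frac{w\sqrt{F^2+6y^2}}{z}\le0.873 .$$

The relation $4u^2\le pq=2|s|p/(4-p)$ then gives $u_*\le0.13$. Substituting back, $y_*\le0.655$ and $p_*\le0.34$.

Because $p_s(u_1)>0$, eq. (2) shows that $p$ increases on $[u_1,u_*]$. Throughout this interval we therefore have $p\le0.34$, $1\le\nu\le5.8$ and

$$\rho\equiv u^2-m^2=\frac{|s|\,p}{2(4-p)}\le0.0155 .$$

Consider $\psi=p_s/p-\nu=2u/\rho+4-p-\nu$. It is positive at $u_1$ and negative at $u_*$, so it has a zero with $\psi_s\le0$.

At any zero, however, $|2u/\rho|\le3$, $p_s=\nu p\le2$ and $\nu_s=4y/z^2+2j(1-j)\le23$. Hence

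$$\psi_s=\frac2\rho-\left(\frac{2u}\rho\right)^2-p_s-\nu_s\ge129-9-2-23>0 .$$

This contradiction proves $s_*\ge0$.

### 4.4 The bound from the spectral index

In all cases of (A) we have shown that $Y_\infty\ge1.98$ and $s_*\ge0$, so $p_*\ge4$. In this subsection all quantities are evaluated at the pivot.

For $a>1/4$ we have $q>1/16$. For $a\le1/4$, the condition $f\ge0.73$ gives

$$q\ge\max\{s^2,\ 0.73\,e^{-4s-1}/8\}\ge0.019 .$$

In either case $F^2\le0.125$, and

$$z=\frac{w\sqrt{F^2+6y^2}}{p}\le0.619\,w\le0.044 .\tag{17}$$

Thus $Y\ge0.956\times1.98$, which means $s\ge0.069$.

Define $k=\nu\sqrt G$. By (5),

$$k^2\ge\frac{(1+y)^2}{0.125+6y^2}\ge0.653 .$$

Equations (7) and (12) give

$$\delta=2kw+w^2\left(1-\frac{2p_s}{p^2}\right)\ge2kw-0.42\,w^2 .$$

With (8) this yields $w\le0.0316$, and (17) improves to $y>0.98$. Consequently $\delta\ge1.98\,kw$ and $k^2y^2\ge0.639$. We obtain $r=8w^2\le3.2\,\delta^2$ and

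$$V_i=\frac{12\pi^2A_sw^2}{8q\,y^2Y_\infty^2}\le\frac{3\pi^2}{2}A_s\delta^2\,\frac{3.2}{8qY_\infty^2}.\tag{18}$$

It remains to bound $8qY_\infty^2$. We use $8q=\frac12-8m^2+8s^2$ and $s\ge\frac12\ln(0.98Y_\infty)-\frac14$.

- **Exact inflection point.** Here $Y_\infty>20/9$, so $s>0.139$ and $8qY_\infty^2>3.23$.
- **Ultra-slow roll with $a>1/4$.** Here $Y_\infty\ge1.98$, so $s>0.081$ and $8qY_\infty^2>2.16$.
- **Local minimum.** The tangent to (16) at $m=1/8$ gives $Y_\infty\ge2.195+1.442m$. Concavity of the logarithm then gives $s\ge0.1329+0.304m$. Therefore
$$8qY_\infty^2\ge(2.195+1.442m)^2\left[\tfrac12-8m^2+8(0.1329+0.304m)^2\right].$$
The right side is log-concave on $[0,1/4]$, and its endpoint values exceed $3.08$ and $2.27$. So $8qY_\infty^2>2.27$.

Inserting these values in (18) proves (A).

### 4.5 How sharp is the bound?

Take $m=0$, $Y_\infty=3.125$ and $\xi\ge50$. At $\tau=0.57$ one has $f>2.02$ and $\sqrt{3/2}\,x<0.86$.

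Let $H_c=\sqrt{V_i/3}$. For $x\ge0$,

$$|H'|=\sqrt{(3H^2-U)/2}\le\sqrt{3/2}\,\sqrt{H^2-H_c^2}.$$

So ${\rm arccosh}(H/H_c)$ falls by less than $0.86$ between this point and $x=0$. Since $\cosh^2 0.86<1.95<2.02$, the field arrives with non-zero speed and crosses.

Now place the pivot at $z=0.0065$ and take $b=2.4\times10^{-5}$. The formulas above give

$$p\simeq7.89,\quad w\simeq0.0211,\quad n_s\simeq0.965,\quad f\simeq12.5,\quad \xi\simeq93,\quad V_i\simeq8.8\times10^{-12}.$$

This example meets all our assumptions, and for it (10) reads $V_i\le3.8\times10^{-11}$. The bound on $V_i^{1/4}$ therefore cannot be lowered by more than a factor $1.5$.

### 4.6 Palatini gravity

Here $\sqrt G=z/F$, $k=(1+y)/F$ and $k'=-G$. Put $A=Gp_s$ and $t=kw$. Then $w'=A-t$ and $t+Gp=2w/F$.

Combining $U_*=V_if$ with (3) gives, at the pivot,

$$\sqrt{V_i}=12\pi^2A_s\sqrt{\frac{32}{b}}\;\frac{w^2}{F^2}\,\frac Yf\le3.32\times10^{-4}\,\frac{w^2}{F^2}\,\frac Yf .\tag{19}$$

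**Case $2p_s\le p^2$.** Then $\delta=w^2+2t-2A\ge2t$, so $w/F\le t\le0.025$. Also $Y/f\le3.73$: use $f\ge0.73$ for $Y\le e$, and $f\ge Y^2/2$ for $Y>e$. Hence $V_i<10^{-12}$.

**Case $2p_s>p^2$.** By (12), $u<0.3416$, so $Y/f\le1.981/0.73$. Equation (11) gives

$$A+w^2\ge(2/u+4)\,Gp\ge9.85\,Gp,$$

$$(\ln p)_{ss}=-\frac1{(u-m)^2}-\frac1{(u+m)^2}-p_s<0 .$$

The second relation says that $pp_{ss}\le p_s^2$. Differentiating $w'=A-t$, and using $w'<0<A$, we obtain

$$n_{\rm run}=4A^2-2G^2pp_{ss}-2Aw'-2(Gp)^2-\frac{\delta^2-w^4}{2}\ge2A^2-\frac{2(A+w^2)^2}{97}-\frac{\delta^2}{2}.$$

The window (8) then requires $A\le0.126$. It follows that $t\le0.151$, $Gp\le0.0133$ and $w/F\le0.0822$. Equation (19) now proves (B).

This bound is not optimal. For monotonic potentials, the scan of [9] indicates a stronger limit. The role of (B) is to supply a derivation that also includes local minima.

## 5 The second plateau in prescription II

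In this prescription the height of the inflection point depends on $\xi$. Let $X=\xi\phi^2=y/z$. Stationary points solve $2(a^2+s^2)+s(1+X)=0$ [3]. For $\xi\phi_0^2\gg1$, the double root has

$$s\simeq-\frac12,\qquad a^2\simeq\frac{\xi\phi_0^2}{4e},\qquad U\simeq\frac{b\phi_0^2}{16e\,\xi}.$$

For SM values, this height falls below the tensor bound once $\xi$ is of order $10^3$. The argument of [5] does not reach this branch. We exclude it by examining the shape of $w$.

### 5.1 Conditions at the pivot

Set $E=w'/G=\ell_s-8yz-\nu p$. At the pivot $E<0$. Using (2) and (6),

$$\frac2q<(p-4z)^2+8yz+2zp\le p^2+16 .$$

Then (9) gives $p^2\le0.005\,\big(6+0.017\sqrt{8+p^2/2}\big)$, so

$$p_*<0.175 .\tag{20}$$

If $s_*>0$, we may use $-2\ell_s\le\ell^2$ and $4zp+\ell^2\le p^2$. In metric gravity this gives

$$\delta=G(p^2+2\nu p+16yz-2\ell_s)\le\frac r4+\frac{8}{3X},$$

and hence

$$X_*\le534\qquad(\text{metric},\ s_*>0).\tag{21}$$

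### 5.2 Location of the pivot

Assume that there is a second plateau. Let $s_1$ be the largest $s<s_*$ at which $w=w_*$. Then $E(s_1)\ge0$. Also $0<p_1<0.175$, because $G$ is decreasing. In particular $\ell_s(s_1)\ge8y_1z_1>0$, so $|s_1|<a$.

Between $s_1$ and $s_*$, the slope $w$ has a maximum at some $s_M$. There $E=0$ and $E_s\le0$. Using $y_s=2yz$ and $j_s=2zj(1-j)$, one finds at any zero of $E$

$$E_s=\ell_{ss}+2(y-z)\ell_s+z^2(1-j)^2p .$$

By (2), the maximum must therefore satisfy

$$2-4z\le3\ell+\ell^3/\ell_s .\tag{22}$$

We claim that $s_*>a$ in metric gravity and $s_*>a/2$ in Palatini gravity. Suppose not. Then $\ell$ increases on $[s_1,s_*]$, and

$$\ell_M\le\ell_*<0.175-4z_* .$$

**Case $z_1\le1/4$.** The left side of (22) is at least one, so $\ell_M>0$ and $s_*>0$.

In metric gravity, $3\le X_M\le534$ gives $\ell_s\ge8yz\ge0.0149$. The right side of (22) is then below $0.89$.

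In Palatini gravity, $s_M\le a/2$ gives $\ell^2/\ell_s\le2/3$. The right side is then below $0.65$. Both are contradictions.

**Case $z_1>1/4$.** Now $4z_1-0.175<-\ell_1<4z_1$. Since $|\ell|\le1/a$, we obtain

$$a<1.213,\qquad |s_1|=\frac{|\ell_1|}{\ell_s(s_1)+\ell_1^2}\le\frac{4}{6.6+8z_1}<\frac12 .\tag{23}$$

If $s_*\ge0$, then $s_*\le a^2\ell_*<0.26$. This gives $X_*<3e^{1.52}<14$ and $p_*\ge4z_*>0.26$, contrary to (20).

If $s_*<0$, then $s_*-s_1<1/2$, so $z_*\ge z_1/e$ and $\ell_M<0$. The right side of (22) is below $0.525-4.4z_1$, while the left side is at least $2-4z_1$. This is again a contradiction, and the claim follows.

### 5.3 Exclusion

**Palatini gravity.** Since $s_*>a/2$, we have $p_*^2\ge\ell_*^2>0.8/q_*$. But (9) gives

$$p_*^2=w^2F^2\le8.5\times10^{-5}/\sqrt{q_*}.$$

Hence $\sqrt{q_*}>9400$ and $\lambda_*>10^3$.

**Metric gravity.** Since $s_*>a$, we have $\ell_*>1/s_*$, so $s_*>5.7$ by (20).

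Suppose that $z_1\le1/4$, that is, $X_1\ge3$. Maximizing (2) over $q$ gives $\ell_s\le1/(4s^2)$. We apply $8y_1z_1\le1/(4s_1^2)$ twice, together with $X_1=X_*e^{2(s_1-s_*)}$:

$$X_1\le534\ \Rightarrow\ s_1\le4.1\ \Rightarrow\ X_1\le22\ \Rightarrow\ s_1\le0.87\ \Rightarrow\ X_1<0.04 .$$

This contradicts $X_1\ge3$. Thus $z_1>1/4$, and $a<1.213$ as in (23).

The conditions $2s_*/(a^2+s_*^2)<0.175$ and $s_*>5.7$ now give $s_*>11.2$. Finally, (9) and (21) give $\phi_*^2=F_*^2(1+X_*)<0.82$. Therefore

$$\phi_0=\phi_*e^{-s_*}<1.3\times10^{-5},$$

which proves (D).

## 6 Discussion and conclusions

The combined CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$ [16]. We use the lower 2σ value $n_s=0.9618$. Including DESI raises $n_s$ and strengthens (10). The table compares the resulting limits in prescription I with the SM value (4).

| Bound | $V_i$ at most | $\log_{10}(V_i^{1/4}/{\rm GeV})$ at most | Nominal tension |
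|---|---|---|---|
| Ref. [5], $r<0.12$ | $3.9\times10^{-9}$ | 16.28 | 3–4σ, as quoted there |
| Same inequality with $r<0.034$; also (C) | $1.1\times10^{-9}$ | 16.14 | 5.8σ |
| (A), inflection point | $4.5\times10^{-11}$ | 15.80 | 8.9σ |
| (A), local minimum or ultra-slow roll | $6.8\times10^{-11}$ | 15.84 | 8.5σ |
| (B), Palatini stationary point | $3.8\times10^{-11}$ | 15.78 | 9.0σ |

For the configuration studied in [5], the limit on $V_i$ improves by a factor of more than 80. A factor 23 of this is due to (10) rather than to newer data. To match it, the tensor bound would have to reach $r<0.0015$.

At $\alpha_s=0.1233$, the value that rescued the model in [5], $V_i$ exceeds (10) by two orders of magnitude. Satisfying (10) would need $\alpha_s\simeq0.130$. In metric prescription II, the required $\phi_0$ is five orders of magnitude below its SM value.

The results have three limitations.

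First, for monotonic potentials in prescription I we go beyond the tensor bound only in metric gravity, and only when there is an ultra-slow-roll phase. For the slowly rolling, detuned solutions of [2,3,11] we prove only (C).

Second, the tensions in the table are nominal. They extrapolate the NNLO result linearly, treat its theoretical error as Gaussian, and assume no threshold corrections. Statements (A)–(D) do not depend on (4).

This distinction matters when comparing with [11]. That work locates the minimum of the quartic coupling from the zero of $\beta_\lambda$ and finds $0.03\le\phi_0\le0.3$. The one-loop effective potential shifts the minimum upward by about an order of magnitude [3,5], which is why we use (4). If the lower range were adopted, (D) would still exclude all of it, while (A) would exclude its upper part, $\phi_0\gtrsim0.13$.

Third, we assume the form (1), slow roll at the pivot, and classical evolution. We do not treat escape from the trap by quantum diffusion or tunnelling. In section 5, the form (1) is also not accurate out to $s_*\simeq11$. The content of (D) is that no solution exists in the region $s_*\lesssim5$, where the pivot would lie for SM values of $\phi_0$.

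Within these assumptions, the window left open in [5] is closed. The SM Higgs field cannot generate the observed spectrum and then cross an inflection point or a local minimum, for any $\xi>0$, in either formulation of gravity and in either prescription.
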